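\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\rmH}{\mathrm{H}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\height}{ht}

\begin{document}

\title{The Chern Numbers of Modules via Composition Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{AMS 2020 {\em Mathematics Subject Classification:} 13H10, 13H15, 13A30.}

\begin{abstract}
Ghezzi, Goto, Hong, Ozeki, Phuong and Vasconcelos proved that an unmixed module over a Noetherian local ring is Cohen--Macaulay exactly when the first Hilbert coefficient of a parameter ideal vanishes. We give a short direct proof. It reads the coefficient off a composition series, and it needs no induction on the dimension, no superficial elements and no Gorenstein cover. The characterization of modules with finitely many Chern numbers then follows by localization.
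\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $(\RR,\m,k)$ be a Noetherian local ring, $M$ a finitely generated $\RR$--module of dimension $r>0$, and $Q=(x_1,\ldots,x_r)\subseteq\m$ a parameter ideal for $M$. Writing $\lambda$ for length, one has
\[
\lambda(M/Q^{n+1}M)=\sum_{i=0}^{r}(-1)^ie_i(Q,M)\binom{n+r-i}{r-i}\qquad (n\gg0).
\]
The integer $e_1(Q,M)$ is known as the {\em Chern number} of $Q$ on $M$. It is never positive (\cite{MSV}; see also \cite{HH}), and it is zero when $M$ is Cohen--Macaulay.

\medskip

Call $M$ {\em unmixed} if $\dim\widehat{\RR}/\p=r$ for all associated primes $\p$ of the completion $\widehat M$. Vasconcelos \cite{V} conjectured that an unmixed ring with $e_1(Q,\RR)=0$ is Cohen--Macaulay. After partial results in \cite{V,GHV}, this was proved by Ghezzi, Goto, Hong, Ozeki, Phuong and Vasconcelos \cite{G1}, who gave a second proof in \cite{G2} and extended it to modules in \cite[Theorem 3.1]{G3}. Our subject is this last result:
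\begin{quote}
{\em An unmixed module $M$ of dimension at least two is Cohen--Macaulay if and only if $e_1(Q,M)=0$.}
\end{quote}

The proofs known to us, including those in the surveys \cite{GMV,HM}, cut by a superficial element and use induction on $r$. A hyperplane section need not be unmixed, so unmixedness has to be restored at each step. This is done in \cite{G1} by a finiteness theorem of Goto and Nakamura, and in \cite{G3} by embedding $M$ in a free module over a Gorenstein ring. The return from the section to $M$ then depends on the finite generation of $\rmH^1_\m(M)$.

\medskip

We take no sections. A composition series of $M/QM$ filters the associated graded module of $M$ by cyclic modules over $k[T_1,\ldots,T_r]$. The module $M$ is Cohen--Macaulay when all the factors are free, and $e_1(Q,M)=0$ when no factor has codimension one. In the latter case the nonfree factors lift to a submodule of $\widehat M$ of dimension at most $r-2$. Unmixedness is used once, to say that this submodule is zero.

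Two of the tools are borrowed. Composition series are a familiar way to study Hilbert functions over an Artinian base; compare \cite{BN}. The sequence \eqref{fund}, through which we lift, is the first fundamental exact sequence of Puthenpurakal \cite{P}. What appears to be new is their combination, by means of local cohomology supported on the nonfree factors.

\medskip

Section 2 lists the textbook facts we use and constructs the filtration. Section 3 proves the theorem; the same argument settles the case where $M$ is not unmixed (\cite[Theorem 3.7]{G3}). Section 4 is an application and is not needed for the main theorem. There we recover, without strong $d$--sequences, the description in \cite[Theorem 4.5]{G3} of the modules with finitely many Chern numbers. The results of \cite[Sections 5--8]{G3} are not revisited.

\section{Preliminaries}

The notation $\RR,\m,k,M,r,Q$ of the Introduction stays in force. The zero module has dimension $-\infty$.

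\subsubsection*{Standard facts}
Besides the Artin--Rees lemma and the fact that the degree of a Hilbert--Samuel polynomial is the dimension, the proof of the main theorem uses the following.
\begin{enumerate}
\item[(A)] $M$ is Cohen--Macaulay if and only if $\lambda(M/QM)=e_0(Q,M)$ (\cite[Section 4.7]{BH}).
\item[(B)] Let $\fa$ be an ideal of a Noetherian ring and $X$ a finitely generated module. Write $\Gamma_\fa$ for the functor of $\fa$--power torsion and $\rmH^1_\fa$ for its first derived functor. If $\fa X=0$, then $\Gamma_\fa(X)=X$ and $\rmH^1_\fa(X)=0$. If $\fa$ contains an $X$--regular sequence of length two, then $\Gamma_\fa(X)=\rmH^1_\fa(X)=0$ (\cite[2.1.7, 6.2.7]{BS}).
\end{enumerate}

\subsubsection*{The associated graded module}
Give $A=\RR[T_1,\ldots,T_r]$ and $P=A/\m A=k[T_1,\ldots,T_r]$ their standard gradings. Letting $T_j$ act as multiplication by $x_j$, from degree $n$ to degree $n+1$, we obtain graded $A$--modules
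\[
G=\bigoplus_{n\ge0}Q^nM/Q^{n+1}M\ \subseteq\ W=\bigoplus_{n\ge0}M/Q^{n+1}M .
\]
The natural maps $M/Q^{n+1}M\to M/Q^nM$ commute with the $T_j$, so they give an exact sequence of graded $A$--modules
\begin{equation}\label{fund}
0\to G\to W\to W(-1)\to0 .
\end{equation}

Choose a composition series $0=V_0\subset V_1\subset\cdots\subset V_\ell=G_0$ of $G_0=M/QM$, and put $G^{(i)}=AV_i$. Since $G$ is generated in degree zero,
\[
0=G^{(0)}\subset G^{(1)}\subset\cdots\subset G^{(\ell)}=G .
\]
The factor $G^{(i)}/G^{(i-1)}$ is generated by its degree zero part $V_i/V_{i-1}\cong k$. Hence
\[
G^{(i)}/G^{(i-1)}\cong P/J_i
\]
as graded modules, for a proper homogeneous ideal $J_i$ of $P$. We set
\[
I=\{i\mid J_i\ne0\}\quad\text{and}\quad h_i(n)=\sum_{j=0}^n\dim_k(P/J_i)_j .
\]

\begin{Lemma}\label{count}
With this notation, the following hold.
\begin{enumerate}
\item[{\rm (a)}] $\lambda(M/QM)-e_0(Q,M)=|I|$.
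\item[{\rm (b)}] $e_1(Q,M)\le0$, with equality if and only if $\height J_i\ge2$ for all $i\in I$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $i\notin I$ we have $h_i(n)=\binom{n+r}{r}$. Therefore
\[
\lambda(M/Q^{n+1}M)=(\ell-|I|)\binom{n+r}{r}+\sum_{i\in I}h_i(n).
\]
For $i\in I$ and $n\gg0$, $h_i(n)$ is a polynomial of degree $r-\height J_i\le r-1$ with positive leading coefficient. So $e_0(Q,M)=\ell-|I|$, and $-e_1(Q,M)/(r-1)!$ is the sum of the leading coefficients of those $h_i$ with $\height J_i=1$.
\end{proof}

\section{Vanishing of the Chern number}

\begin{Theorem}[{\cite[Theorem 3.1]{G3}}]\label{main}
For a finitely generated unmixed module $M$ of dimension $r\ge2$ over a Noetherian local ring $\RR$, and a parameter ideal $Q$ for $M$, the following are equivalent{\rm\,:}
\begin{enumerate}
\item[{\rm (i)}] $M$ is Cohen--Macaulay{\rm\,;}
\item[{\rm (ii)}] $e_1(Q,M)=0$.
\end{enumerate}
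\end{Theorem}

\begin{proof}
Completion changes neither the hypothesis nor the two conditions, so let $\RR$ be complete. By (A) and Lemma~\ref{count}(a), condition (i) says that $I=\emptyset$. Thus (i) implies (ii) by Lemma~\ref{count}(b).

\medskip

Suppose that $e_1(Q,M)=0$ but $I\ne\emptyset$. By Lemma~\ref{count}(b) the ideal $\bigcap_{i\in I}J_i$ has height at least two, so it contains a $P$--regular sequence of length two. Let $\fa$ be its preimage in $A$, a homogeneous ideal. By (B),
\[
\rmH^1_\fa(P/J_i)=0\ \text{ for all } i,\qquad
\Gamma_\fa(P/J_i)=\begin{cases}P/J_i&\text{if } i\in I,\\ 0&\text{if } i\notin I.\end{cases}
\]
Going up the filtration, we get $\rmH^1_\fa(G^{(i)})=0$ for all $i$, and hence exact sequences
\begin{equation}\label{one}
0\to\Gamma_\fa(G^{(i-1)})\to\Gamma_\fa(G^{(i)})\to\Gamma_\fa(P/J_i)\to0 .
\end{equation}
In particular $\rmH^1_\fa(G)=0$, so \eqref{fund} also stays exact under $\Gamma_\fa$. With $U_n=\Gamma_\fa(W)_n\subseteq M/Q^{n+1}M$ and $U_{-1}=0$, its degree $n$ part becomes
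\begin{equation}\label{two}
0\to\Gamma_\fa(G)_n\to U_n\to U_{n-1}\to0 .
\end{equation}

The $Q$--adic and $\m$--adic topologies on $M$ coincide and $M$ is complete, so we have a submodule
\[
U=\varprojlim U_n\ \subseteq\ \varprojlim M/Q^{n+1}M=M .
\]
The maps $U_n\to U_{n-1}$ are surjective, so $U$ maps onto every $U_n$. Counting lengths in \eqref{two} and \eqref{one}, we find
\begin{equation}\label{length}
\lambda\bigl(U/(U\cap Q^{n+1}M)\bigr)=\lambda(U_n)=\sum_{j=0}^n\lambda(\Gamma_\fa(G)_j)=\sum_{i\in I}h_i(n).
\end{equation}
For $n=0$ the right side is $|I|$, so $U\ne0$. By Artin--Rees there is $c\ge0$ with $U\cap Q^{n+c+1}M\subseteq Q^{n+1}U$ for all $n$. Hence
\[
\lambda(U/Q^{n+1}U)\le\sum_{i\in I}h_i(n+c)=O(n^{r-2}),
\]
and $\dim U\le r-2$. An associated prime of $U$ is then an associated prime of $M$ of dimension at most $r-2$, contrary to unmixedness.
\end{proof}

\begin{Example}
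Here are the two kinds of nonfree factor, with $Q=(x,y)$ in both cases.
\begin{enumerate}
\item[(a)] Take $M=\RR=k[[x,y,z]]/(xz,yz,z^2)$, as in \cite{V}. Then $J_1=(T_1,T_2)$ and $J_2=0$, so $e_1(Q,M)=0$. The factor $P/J_1$ lifts to the submodule $U=z\RR$.
\item[(b)] Take $M=\m\subset\RR=k[[x,y]]$, with $V_1$ spanned by the class of $x$. Then $J_1=0$, $J_2=(T_1)$ and $e_1(Q,M)=-1$. The factor $P/J_2$ has codimension one, and it does not lift, since $M$ is torsion-free.
\end{enumerate}
\end{Example}

Unmixedness entered only in the last sentence of the proof, so the argument also describes the general case. Note first that if $D\subseteq M$ is a submodule with $\dim D<r$, then
\[
\lambda(M/Q^{n+1}M)=\lambda\bigl(M/(D+Q^{n+1}M)\bigr)+\lambda\bigl(D/(D\cap Q^{n+1}M)\bigr).
\]
By Artin--Rees the last term has the same degree and leading coefficient as $\lambda(D/Q^{n+1}D)$. Thus $e_0(Q,M)=e_0(Q,M/D)$ and, as in \cite[Lemma 3.3]{G3},
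\begin{equation}\label{compare}
e_1(Q,M)=\begin{cases}e_1(Q,M/D)&\text{if }\dim D\le r-2,\\ e_1(Q,M/D)-e_0(Q,D)&\text{if }\dim D=r-1.\end{cases}
\end{equation}

\begin{Corollary}[{\cite[Theorem 3.7]{G3}}]\label{mixed}
Let $M$ be any finitely generated $\RR$--module of dimension $r\ge2$, and let $D$ be the largest submodule of $\widehat M$ of dimension less than $r$. For every parameter ideal $Q$ for $M$, the following are equivalent{\rm\,:}
\begin{enumerate}
\item[{\rm (i)}] $e_1(Q,M)=0${\rm\,;}
\item[{\rm (ii)}] $\dim D\le r-2$ and $\widehat M/D$ is Cohen--Macaulay.
\end{enumerate}
\end{Corollary}

\begin{proof}
Let $\RR$ be complete. By \eqref{compare}, (ii) implies (i). Assume (i). If $I=\emptyset$, then $M$ is Cohen--Macaulay and $D=0$. Otherwise the submodule $U$ constructed above has dimension at most $r-2$, and \eqref{length} with $n=0$ gives
\[
\lambda(M/(U+QM))=\ell-|I|=e_0(Q,M)=e_0(Q,M/U).
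\]
By (A), $M/U$ is Cohen--Macaulay. It therefore has no nonzero submodule of dimension less than $r$, whence $U=D$.
\end{proof}

\section{Generalized Cohen--Macaulayness of modules with finitely many Chern numbers}

Let $r\ge2$, and write $\Lambda(M)$ for the set of values $e_1(Q,M)$ as $Q$ ranges over the parameter ideals for $M$. A finitely generated module $N$ of dimension $r$ is {\em generalized Cohen--Macaulay} if $\lambda(\rmH^i_\m(N))<\infty$ for $i<r$. We use two classical facts about this notion.
\begin{enumerate}
\item[(C)] If $\RR$ is complete, $N$ is unmixed, and $N_\p$ is Cohen--Macaulay for all $\p\in\Supp N\setminus\{\m\}$, then $N$ is generalized Cohen--Macaulay (\cite{CST}).
\item[(D)] If $N$ is generalized Cohen--Macaulay and $Q$ is a parameter ideal for $N$, then $-e_1(Q,N)\le\sum_{i=1}^{r-1}\binom{r-2}{i-1}\lambda(\rmH^i_\m(N))$ (\cite[Section 4]{T}; see also \cite[Lemma 2.4]{GN}).
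\end{enumerate}

The link with Theorem~\ref{main} is the following lemma. Its proof adapts the comparison of Hilbert functions under localization that goes back to Bennett \cite{Be}.

\begin{Lemma}\label{local}
Let $Q=\q+(x)$ be a parameter ideal for $M$, where $\q=(x_1,\ldots,x_{r-1})$. Let $\Sigma$ be the set of primes $\p\in\Supp M/\q M$ with $\dim M_\p=r-1$, and put $c_\p=\lambda(\RR/(\p+(x)))$. Then
\[
e_1(Q,M)\le\sum_{\p\in\Sigma}c_\p\,e_1(\q\RR_\p,M_\p).
\]
\end{Lemma}

\begin{proof}
The support of $M/\q M$ consists of $\m$ and finitely many primes $\p$ of dimension one. For these, $x\notin\p$ and $\dim M_\p\le r-1$. Every finitely generated module $X$ with $\Supp X\subseteq\Supp M/\q M$ satisfies
\begin{equation}\label{herbrand}
\lambda(X/xX)-\lambda(0:_Xx)=\sum_{\p\ne\m}c_\p\,\lambda(X_\p),
\end{equation}
because both sides are additive in $X$ and they agree on $k$ and on each $\RR/\p$.

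Apply \eqref{herbrand} to the Koszul homology modules $\rmH_i(x_1,\ldots,x_{r-1};M)$ and take the alternating sum. By Serre's theorem \cite[Section 4.7]{BH}, the Koszul Euler characteristic of a sequence generating an ideal of definition is $e_0$ if the sequence is a system of parameters, and is zero if it is longer. We obtain the associativity formula
\begin{equation}\label{assoc}
e_0(Q,M)=\sum_{\p\in\Sigma}c_\p\,e_0(\q\RR_\p,M_\p).
\end{equation}

Next take $X=Q^nM/\q^{n+1}M$. As $Q^{n+1}=xQ^n+\q^{n+1}$, we have $X/xX=Q^nM/Q^{n+1}M$, and \eqref{herbrand} yields
\[
\lambda(Q^nM/Q^{n+1}M)\ge\sum_{\p\in\Sigma}c_\p\,\lambda(M_\p/\q^{n+1}M_\p).
\]
For $n\gg0$ the left side is $e_0(Q,M)\binom{n+r-1}{r-1}-e_1(Q,M)\binom{n+r-2}{r-2}+\cdots$. The multiples of $\binom{n+r-1}{r-1}$ on the two sides cancel by \eqref{assoc}, and the next coefficients give the assertion.
\end{proof}

\begin{Theorem}[{\cite[Theorem 4.5]{G3}}]
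With $M$ and $D$ as in Corollary~{\rm\ref{mixed}}, the following are equivalent{\rm\,:}
\begin{enumerate}
\item[{\rm (i)}] $\Lambda(M)$ is finite{\rm\,;}
\item[{\rm (ii)}] $\dim D\le r-2$ and $\widehat M/D$ is generalized Cohen--Macaulay.
\end{enumerate}
\end{Theorem}

\begin{proof}
We may take $M$ faithful. By Nakayama's lemma, a parameter ideal of $\widehat\RR$ is unchanged when its generators are replaced by sufficiently close elements of $\RR$. So $\Lambda(M)=\Lambda(\widehat M)$, and we may let $\RR$ be complete. Put $N=M/D$, an unmixed module. That (ii) implies (i) follows from \eqref{compare}, (D) and Lemma~\ref{count}(b).

\medskip

Assume (i). If $\dim D=r-1$, then for parameter ideals $Q\subseteq\m^t$ formula \eqref{compare} gives $e_1(Q,M)\le-e_0(Q,D)\le-t^{r-1}$, which is impossible for large $t$. Hence $\dim D\le r-2$, and $e_1(Q,N)=e_1(Q,M)$ for all parameter ideals $Q$ for $M$.

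Let $\p\in\Supp N$ with $\dim\RR/\p=1$. Since $\RR$ is catenary, all associated primes of $N_\p$ have dimension $r-1$. Since $\RR_\p$ is a quotient of a regular local ring, this remains true after completion (\cite[Theorem 2.1.15]{BH}, \cite[Theorem 23.2]{Mat}), so $N_\p$ is unmixed. By prime avoidance, choose a system of parameters $x_1,\ldots,x_{r-1},x$ of $M$ with $\q=(x_1,\ldots,x_{r-1})\subseteq\p$. Apply Lemma~\ref{local} to $N$ and $\q+(x^t)$. All the summands are nonpositive and $\lambda(\RR/(\p+(x^t)))\ge t$, so
\[
e_1(\q+(x^t),M)=e_1(\q+(x^t),N)\le t\,e_1(\q\RR_\p,N_\p)\le0\qquad(t\ge1).
\]
By (i), $e_1(\q\RR_\p,N_\p)=0$. Thus $N_\p$ is Cohen--Macaulay: by Theorem~\ref{main} if $r\ge3$, and because it is unmixed of dimension one if $r=2$. Every nonmaximal prime of $\Supp N$ lies in such a $\p$, so (C) gives (ii).
\end{proof}

\end{document}
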